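\documentclass{amsart}

\usepackage{amssymb, amsfonts}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RP}{\mathbb{R}P^{\infty}_{-\infty}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\dlim}[1]{\operatorname{lim}^{#1}}
\newcommand{\map}{\rightarrow}
\newcommand{\dfn}{\textbf}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Optimal convergence conditions for pro-spectra]
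{Optimal convergence conditions for the Atiyah-Hirzebruch spectral
sequence of pro-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Isaksen's convergence theorem for the Atiyah-Hirzebruch spectral
sequence of two pro-spectra $X$ and $Y$, and we prove its converse.  We give
four pairs of hypotheses that imply conditional convergence.  For pro-spectra
with fewer than $\aleph_\omega$ indices, no hypothesis in any pair can be
weakened.  In particular, the spectral sequence converges for all levelwise
bounded below $X$ if and only if some Postnikov section of $Y$ is constant.
Counterexamples, constructed in ZFC, show that the bound $\aleph_\omega$ is sharp.
\end{abstract}

\maketitle

\section{Introduction}
\label{sctn:intro}

Generalized cohomology theories of pro-objects, such as \'etale $K$-theory,
are represented in the $\pi_*$-homotopy category of pro-spectra constructed by
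Isaksen \cite{I}.  The basic computational tool in this category is the
Atiyah-Hirzebruch spectral sequence
\begin{equation}
\label{eq:AHSS}
E_2^{p,q} = H^p(X; \pi_{-q} Y) \Rightarrow [X,Y]^{p+q}.
\end{equation}
It is defined for all pro-spectra $X$ and $Y$, but it does not always
converge to the indicated groups.

Isaksen proved conditional convergence in two cases
\cite[Lem.~10.4--10.6, Thm.~10.7]{I}.  In the first, $X$ is uniformly bounded
below.  In the second, $X$ is levelwise bounded below and $Y$ is constant.
Fausk and Isaksen extended the spectral sequence to pro-objects in t-model
categories, with the same two hypotheses in the case of spectra \cite{FI}.
Fausk developed an equivariant theory \cite{F}, and Quick made a comparison
with profinite spectra \cite{Q}.  We know of no earlier work on whether the
hypotheses are necessary.

This paper finds the optimal hypotheses.  Call a pro-spectrum eventually
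constant if one of its Postnikov sections is weakly equivalent to a constant
pro-spectrum, and consider the following table.

\medskip
\begin{center}
\begin{tabular}{c|l|l}
 & Condition on $X$ & Condition on $Y$ \\ \hline
(1) & uniformly bounded below & none \\
(2) & none & uniformly bounded below \\
(3) & levelwise bounded below & eventually constant \\
(4) & eventually constant & $\holim Y$ is bounded below
\end{tabular}
\end{center}
\medskip

Restrict attention to pro-spectra with fewer than $\aleph_\omega$ indices;
these include all towers.  We prove that every row implies conditional
convergence.  We also prove that every row is maximal in both variables:
a pro-spectrum satisfies one entry of a row if and only if the spectral
sequence converges against all pro-spectra that satisfy the other entry
(see Theorem \ref{thm:main}).  Row (1) is Isaksen's first case, row (3)
enlarges his second case, and rows (2) and (4) are additional cases.

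Sufficiency is not hard.  The substantial point is the necessity of the
condition on $Y$ in row (3) (see Theorem \ref{thm:constant}).  One would
like to have this implication with no restriction on the indexing set, but
then it is false.  There is a counterexample with exactly $\aleph_\omega$
indices, and row (4) breaks down at the same cardinal (see Theorem
\ref{thm:sharp}).  All of these results are theorems of ZFC.

Cardinals enter because convergence asks a cofiltered homotopy limit to commute
with a countable colimit.  For abelian groups, this is the additivity problem
for derived limits, which goes back to Marde\v{s}i\'c and Prasolov \cite{MP}.
The closest result is due to Casarosa and Lambie-Hanson \cite{CL}.  They show
that additivity fails for the Marde\v{s}i\'c-Prasolov system, with suitable
coefficients, when the dominating number is some $\aleph_n$.  We need a
statement about arbitrary diagrams of spectra, where a non-zero derived limit
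may be cancelled by differentials in the Bousfield-Kan spectral sequence.
We avoid this cancellation by mapping to a diagram whose derived limits are
concentrated in one degree.

Several ideas are borrowed.  The recursive construction of cocycles in
Section \ref{sctn:class} follows the pattern of \cite{VV} and \cite{CL}; the
prototype for such non-vanishing results is Mitchell's theorem \cite{M}.
Stationary sets are played against direct sums in a similar way by Eklof and
Fuchs \cite{EF}.  The trivialization by cone points in Section
\ref{sctn:sharp} is in the spirit of \cite{BHL}.

We consider only conditional convergence, not strong convergence.  We also
do not classify the pro-spectra $Y$ with $\aleph_\omega$ or more indices for
which the conclusion of row (3) holds.

\subsection{Organization}

Section \ref{sctn:examples} contains examples.  In Section
\ref{sctn:prelim-pro}, we recall the homotopy theory of pro-spectra and
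identify the obstruction to convergence.  Section \ref{sctn:prelim-lim}
reviews derived limits.

In Section \ref{sctn:class}, we construct a cohomology class that is used to
detect the failure of convergence.  Section \ref{sctn:constant} applies it to
characterize the eventually constant pro-spectra.  The convergence theorem is
assembled in Section \ref{sctn:convergence}, and Section \ref{sctn:sharp}
gives the counterexamples at $\aleph_\omega$.

\section{Why are hypotheses needed?}
\label{sctn:examples}

The spectral sequence only sees maps that lift to some connected cover of the
target.  Let $X$ and $Y$ both be the tower $\RP$ of stunted projective spectra.
This pro-spectrum has non-zero mod $2$ cohomology in every degree, while its
$q$-connected cover has no cohomology in degrees at most $q$.  Hence the
identity lifts to no connected cover, and the spectral sequence does not
converge.

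Note that $\RP$ is levelwise bounded below.  The wording of
\cite[Thm.~10.7]{I} interchanges the two boundedness conditions, and this
example shows that the theorem must be read as in \cite[Lem.~10.5, 10.6]{I}.
That is the form given in \cite{FI} and in our introduction.

On the other hand, the homotopy limit of $\RP$ is the $2$-completion of
$S^{-1}$ \cite{L}.  By row (4), the spectral sequence converges to
$[X, \RP]^*$ for every spectrum $X$, bounded below or not.

Finally, let $Y$ be the tower $\{ KU/p^m \}$.  Its even homotopy pro-groups
are not constant, so $Y$ is not eventually constant.  Theorem
\ref{thm:constant} produces a tower $X$ of bounded below spectra for which
convergence fails, although it holds for each $KU/p^m$ separately.

\section{Preliminaries on Pro-Spectra}
\label{sctn:prelim-pro}

\subsection{The homotopy category}

Let $\cP$ be the homotopy category of the $\pi_*$-model structure
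\cite[Thm.~5.16]{I}.  It is triangulated, and levelwise cofiber sequences give
distinguished triangles.  We write $[X,Y]^r$ for $[X, \Sigma^r Y]$ and $cZ$
for the constant pro-spectrum with value $Z$.  The functors $P_q$ and $C_q$
are the levelwise $q$th Postnikov section and $q$-connected cover.

Pro-spectra are indexed by directed sets, with structure maps $Y_t \map Y_s$
for $t \geq s$.  Diagrams of spectra, and their sums, products, fibers and
cofibers, are formed in the $\infty$-category of spectra.  We use the following
facts.

\begin{enumerate}[(P1)]
\item
Every $Y$ is isomorphic in $\cP$ to the levelwise bounded above pro-spectrum
$\{P_j Y_s\}$.  If $Y$ is levelwise bounded above, then the mapping spectrum is
\[
F(X,Y) \simeq \holim_s F(X,Y_s), \qquad
F(X,Y_s) \simeq \hocolim_t F(X_t,Y_s)
\]
\cite[Cor.~6.4, Prop.~7.1]{I}.
\item
The functors $C_q$ and $P_q$ are the truncations of a t-structure on $\cP$
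\cite[Cor.~7.3]{I} \cite[\S~9]{FI}.
\item
Weak equivalences induce isomorphisms of homotopy pro-groups.  A levelwise
$q$-connected pro-spectrum with trivial homotopy pro-groups is contractible
\cite[Thm.~8.4]{I}.
\end{enumerate}

By (P1), $F(cZ,Y) \simeq F(Z, \holim Y)$.  Call $Y$ \dfn{constant} if it is
isomorphic in $\cP$ to some $cZ$.  This happens exactly when the counit
$c \holim Y \map Y$ is an isomorphism, so retracts of constant pro-spectra are
constant.

The product of a family of pro-spectra $X_\beta$ is the diagram of all finite
products $\prod_{\beta \in E} X_{\beta, t_\beta}$.  Its homotopy limit is
$\prod_\beta \holim X_\beta$.  For a bounded above spectrum $Z$, we have
\begin{equation}
\label{eq:product}
F \Big( \prod_\beta X_\beta, Z \Big) \simeq \bigoplus_\beta F(X_\beta, Z).
\end{equation}

\begin{definition}
A pro-spectrum $X$ is \dfn{uniformly bounded below} if $P_q X \simeq *$ for
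some $q$, and it is \dfn{eventually constant} if $P_q X$ is constant for some
$q$.  It is \dfn{levelwise bounded below} if it is isomorphic in $\cP$ to a
diagram of bounded below spectra.  It has \dfn{size at most $\kappa$} if it is
isomorphic in $\cP$ to a diagram on a directed set of cardinality at most
$\kappa$.
\end{definition}

Write $[I]^{<\omega}$ for the set of finite subsets of $I$, ordered by inclusion.
If $|I| = \aleph_n$, then every pro-spectrum of size at most $\aleph_n$ can be
indexed by $[I]^{<\omega}$.  Indeed, let $D$ be a directed set and let
$g: I \map D$ be a surjection.  By induction on $|s|$, choose $f(s)$ in $D$
above $g(i)$ for all $i \in s$ and above $f(s')$ for all $s' \subsetneq s$.
Then $f$ is order-preserving and cofinal.

\subsection{The obstruction to convergence}

The spectral sequence (\ref{eq:AHSS}) arises by applying $[X,-]^*$ to the
tower of connected covers $C_q Y$.  For all $X$ and $Y$, the limit and the first
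derived limit of the groups $[X, C_q Y]^*$ vanish as $q \map \infty$
\cite[Lem.~10.4]{I}.  Thus the spectral sequence is always conditionally
convergent, in the sense of \cite{B}, to the colimit of these groups.
We say that it \dfn{converges} if it is conditionally convergent to $[X,Y]^*$,
that is, if
\[
\colim_{q \map -\infty} [X, C_q Y]^* \map [X,Y]^*
\]
is an isomorphism.  This is equivalent to the vanishing of
\[
T^*(X,Y) = \colim_{q \map -\infty} [X, P_q Y]^*.
\]

\begin{lemma}
\label{lem:quotient}
Let $\cP^+$ be the triangulated subcategory of uniformly bounded below
pro-spectra.  Then $T^r(X,Y)$ is the group of maps $X \map \Sigma^r Y$ in the
Verdier quotient $\cP/\cP^+$.
\end{lemma}

\begin{proof}
The latter group is the filtered colimit of $[X,Y']^r$ over the maps
$Y \map Y'$ with fiber in $\cP^+$.  The maps $Y \map P_q Y$ are of this kind.
If the fiber of $Y \map Y'$ is $q$-connected, then $Y \map P_q Y$ factors
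uniquely through $Y'$ by (P2).  Hence the Postnikov sections are cofinal.
\end{proof}

In particular, $T^*$ takes triangles in either variable to long exact sequences.
It is unchanged if either variable is replaced by a Postnikov section.

\begin{lemma}
\label{lem:row3}
If $X$ is levelwise bounded below and $Y$ is eventually constant, then
$T^*(X,Y) = 0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:quotient}, we may assume that $Y = cZ$, which is the case
treated in \cite[Lem.~10.6]{I}.  Then
$T^r(X,Y) = \colim_t \colim_q [X_t, P_q Z]^r$, and the inner colimit vanishes
because $X_t$ is bounded below.
\end{proof}

\begin{lemma}
\label{lem:acyclic}
If the homotopy pro-groups of $Y$ are trivial, then $T^*(X,Y) = [X,Y]^*$.
\end{lemma}

\begin{proof}
Each $C_q Y$ is contractible by (P3).
\end{proof}

\section{Preliminaries on Derived Limits}
\label{sctn:prelim-lim}

Let $M$ be an inverse system of abelian groups on a directed set $\Lambda$.
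The derived limits $\dlim{a} M$ are the cohomology groups of the standard complex
\[
\cC^a(\Lambda; M) = \prod_{t_0 \leq \cdots \leq t_a} M_{t_0}.
\]
They commute with products, and they depend only on the pro-group $M$ \cite{Je}.
In particular, they all vanish if $M$ is zero on a cofinal subset.

Goblot's theorem states that $\dlim{a} M = 0$ for $a > n+1$ when
$|\Lambda| \leq \aleph_n$ \cite{G}.

For a diagram $M$ of spectra, there is a conditionally convergent Bousfield-Kan
spectral sequence $\dlim{a} \pi_b M \Rightarrow \pi_{b-a} \holim M$
\cite{BK} \cite{B}.  It converges strongly when only finitely many values of
$a$ contribute.  This has three consequences.

\begin{enumerate}[(L1)]
\item
If $\dlim{a} \pi_* M = 0$ for all $a > 0$, then
$\pi_* \holim M = \lim \pi_* M$.
\item
If $|\Lambda| \leq \aleph_n$ and $M$ is levelwise $q$-connected, then $\holim M$
is $(q-n-1)$-connected.
\item
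If $|\Lambda| \leq \aleph_n$, then there is a natural edge homomorphism
\[
\dlim{n+1} \pi_0 M \map \pi_{-n-1} \holim M.
\]
It is injective if $\dlim{a} \pi_* M = 0$ for all $a \leq n$.
\end{enumerate}

Let $\J$ be an ideal of subsets of a set $A$, and let $(G_\beta)_{\beta \in A}$
be a family of abelian groups.  For $S \subseteq A$, the \dfn{restricted product}
\[
\Pi^{\J}_S G = \colim_{S' \in \J} \prod_{\beta \in S \cap S'} G_\beta
\]
is the group of elements of $\prod_{\beta \in S} G_\beta$ with support in $\J$.
It is covariant in $S$ by extension by zero.  The same formula, with a homotopy
colimit, defines restricted products of spectra.  These commute with homotopy
groups.

\section{A cohomology class of top degree}
\label{sctn:class}

\subsection{Non-stationary products}
\label{subsctn:NS}

In this subsection, let $n \geq 1$ and $\kappa = \omega_n$.  Let $I$ be the union
of a strictly increasing continuous chain $(I_\delta)_{\delta < \kappa}$ of sets
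of cardinality $\aleph_{n-1}$.  Put $\Lambda = [I]^{<\omega}$ and
$\Lambda_\delta = [I_\delta]^{<\omega}$.  Let $\NS$ be the ideal of
non-stationary subsets of $\kappa$.  For a family of abelian groups $G^\delta$,
write
\[
\Pi^{\NS} G^\delta \subseteq \prod_{\delta < \kappa} G^\delta, \qquad
Q(G^\delta) = \Big( \prod_{\delta < \kappa} G^\delta \Big) \Big/
\Pi^{\NS} G^\delta
\]
for the restricted product and its quotient.  The functor $Q$ is exact.

\begin{lemma}
\label{lem:Fodor}
Let $E \subseteq \kappa$ be stationary, and choose a finite chain in
$\Lambda_\delta$ for each $\delta \in E$.  Then one chain is chosen for
stationarily many $\delta$.
\end{lemma}

\begin{proof}
If $\delta$ is a limit ordinal, then its chain lies in $\Lambda_\gamma$ for some
$\gamma < \delta$.  By Fodor's lemma \cite[Thm.~8.7]{J}, one $\gamma$ works for
stationarily many $\delta$.  There are fewer than $\kappa$ finite chains in
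$\Lambda_\gamma$, and $\NS$ is closed under unions of fewer than $\kappa$ sets.
\end{proof}

\begin{lemma}
\label{lem:shift}
For each $\delta < \kappa$, let $M^\delta$ be an inverse system on $\Lambda$ that
is zero outside $\Lambda_\delta$.  Then $\lim \Pi^{\NS} M^\delta = 0$, and there
are natural isomorphisms
\[
\varepsilon: \dlim{a+1} \Pi^{\NS} M^\delta \map
Q \big( \dlim{a} (M^\delta |_{\Lambda_\delta}) \big).
\]
If $c = (c^\delta)$ is a cocycle and $c^\delta = d y^\delta$ on $\Lambda$, then
$\varepsilon [c]$ is represented by the restrictions
$y^\delta |_{\Lambda_\delta}$.
\end{lemma}

\begin{proof}
Each $M^\delta$ is zero on a cofinal subset of $\Lambda$, so all derived limits of
$\prod_\delta M^\delta$ vanish.  Hence $\lim \Pi^{\NS} M^\delta = 0$, and the
connecting map $\dlim{a} Q(M^\delta) \map \dlim{a+1} \Pi^{\NS} M^\delta$ is an
isomorphism.

Define a map of complexes
\[
\cC^*(\Lambda; Q(M^\delta)) \map Q \big( \cC^*(\Lambda_\delta; M^\delta) \big)
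\]
by lifting a cochain to $\prod_\delta M^\delta$ and restricting its $\delta$th
component to $\Lambda_\delta$.  On each chain, two lifts differ for only a
non-stationary set of $\delta$.  By Lemma \ref{lem:Fodor}, their restrictions
to $\Lambda_\delta$ also differ for only a non-stationary set of $\delta$.  Thus
the map is well-defined.  It is injective because each chain lies in
$\Lambda_\delta$ for all large $\delta$.  It is surjective because cochains can
be extended by zero.  Now pass to cohomology and use the exactness of $Q$.
\end{proof}

\subsection{Construction of the class}

Suppose given a set $A$ and an element $s_\beta$ of $\Lambda = [I]^{<\omega}$ for
each $\beta \in A$.  We write
\[
A_t = \{ \beta \in A \mid t \subseteq s_\beta \}.
\]
These sets decrease as $t$ increases, so the free abelian groups $\Z[A_t]$ and
the restricted products $\Pi^{\J}_{A_t} G$ are inverse systems on $\Lambda$.

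\begin{proposition}
\label{prop:class}
Let $n \geq 0$, let $|I| = \aleph_n$, and let $\Lambda = [I]^{<\omega}$.  For every
function $w: \Lambda \times \N \map \Lambda$, there exist a set $A$ of cardinality
$\aleph_n$, elements $(s_\beta, q_\beta)$ of $\Lambda \times \N$ for
$\beta \in A$, an ideal $\J$ on $A$, and a class $u$ in $\dlim{n+1} \Z[A_t]$ with
the following properties.
\begin{enumerate}[(a)]
\item
If $q_\beta$ is bounded on a subset $S$ of $A$ and
$\beta \mapsto w(s_\beta, q_\beta)$ is finite-to-one on $S$, then $S \in \J$.
\item
For any abelian groups $G_\beta$, we have $\dlim{a} \Pi^{\J}_{A_t} G = 0$ for
$a \leq n$.
\item
For any non-zero elements $g_\beta \in G_\beta$, the map
$\Z[A_t] \map \Pi^{\J}_{A_t} G$ given by $\beta \mapsto g_\beta$ takes $u$ to a
non-zero class.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$.  For $n = 0$, write $I = \{ i_0, i_1, \ldots \}$.  Take
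$A = \N$, $s_j = \{ i_0, \ldots, i_{j-1} \}$, and $q_j = j$, and let $\J$ consist of
the finite sets.  Then (a) is clear.  On the cofinal sequence $(s_r)$, the
restricted products form the tower $\bigoplus_{j \geq r} G_j$.  Its limit is zero,
and its first derived limit is $\prod G_j / \bigoplus G_j$.  Take $u$ to be the
class of $(1,1,\ldots)$.

Now let $n \geq 1$.  Choose a chain $(I_\delta)$ as in Section \ref{subsctn:NS}
such that $w$ maps $\Lambda_\delta \times \N$ into $\Lambda_\delta$ for all
$\delta$.  This is possible because the closure under $w$ of a set of cardinality
$\aleph_{n-1}$ has cardinality $\aleph_{n-1}$.  By induction, we have $A^\delta$,
$\J^\delta$, and $u^\delta$ for each $I_\delta$.  Let $A$ be the disjoint union of
the sets $A^\delta$, with the given $s_\beta$ and $q_\beta$.  Declare that
$S \in \J$ if $S \cap A^\delta \in \J^\delta$ for all $\delta$ and
$S \cap A^\delta$ is empty for all but a non-stationary set of $\delta$.

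Let $S$ be as in (a).  By induction, each $S \cap A^\delta$ belongs to
$\J^\delta$.  Suppose that $S$ contains an element $\beta$ of $A^\delta$ for
stationarily many $\delta$.  Since $w(s_\beta, q_\beta)$ lies in $\Lambda_\delta$,
Lemma \ref{lem:Fodor} shows that infinitely many of these values coincide.  This
contradiction proves (a).

The set $A^\delta_t$ is empty for $t$ outside $\Lambda_\delta$, and
\[
\Pi^{\J}_{A_t} G = \Pi^{\NS} \big( \Pi^{\J^\delta}_{A^\delta_t} G \big).
\]
So (b) follows from Lemma \ref{lem:shift} and induction.

It remains to construct $u$.  Let $M^\delta$ be the system $\Z[A^\delta_t]$, and
represent $u^\delta$ by an $n$-cocycle $x^\delta$ on $\Lambda_\delta$.  By recursion
on $\gamma$, we define compatible $(n+1)$-cocycles $c$ on $\Lambda_\gamma$ with
values in $\bigoplus_{\delta < \gamma} M^\delta$.  Start with zero, and take unions
at limit ordinals.  Suppose that $c$ is defined on $\Lambda_\gamma$.  Since
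$|\Lambda_\gamma| = \aleph_{n-1}$, Goblot's theorem gives $c = db$ for a cochain $b$
with values in $\bigoplus_{\delta < \gamma} M^\delta$.  Extend $b$ and $x^\gamma$ by
zero to $\Lambda_{\gamma+1}$, and put
\[
c = db + dx^\gamma
\]
there.  This extends the previous cocycle because $dx^\gamma$ vanishes on
$\Lambda_\gamma$.  Let $u$ be the class of the resulting cocycle on $\Lambda$, with
values in $\bigoplus_\delta M^\delta = \Z[A_t]$.

The component $c^\delta$ equals $dx^\delta$ on $\Lambda_{\delta+1}$.  Choose
$y^\delta$ on $\Lambda$ with $c^\delta = dy^\delta$.  Then $y^\delta - x^\delta$ is a
cocycle on $\Lambda_{\delta+1}$.  It is a coboundary there because $M^\delta$
vanishes on a cofinal subset of $\Lambda_{\delta+1}$.  Hence
$y^\delta |_{\Lambda_\delta}$ represents $u^\delta$.  Thus $\varepsilon$ takes the
image of $u$ in $\dlim{n+1} \Pi^{\NS} M^\delta$ to the class of $(u^\delta)$.

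By naturality, $\varepsilon$ takes the class in (c) to the family of images of the
classes $u^\delta$.  Every one of these images is non-zero by induction, so the
family is non-zero modulo $\NS$.  This proves (c).
\end{proof}

With the notation of the proposition, define a diagram of spectra by
\[
U_t = \bigoplus_{\beta \in A_t} \Sph.
\]
Its summand for $\beta$ is $\Sph$ when $t \subseteq s_\beta$ and is zero otherwise,
so that summand corepresents evaluation at $s_\beta$.  Therefore, for any diagram
$M$ of spectra on $\Lambda$, the homotopy classes of maps of diagrams are given by
\begin{equation}
\label{eq:free}
[U, M] = \prod_{\beta \in A} \pi_0 M_{s_\beta}.
\end{equation}

\begin{corollary}
\label{cor:class}
Let $B_\beta$ be spectra, and let $\varphi_t: U_t \map \Pi^{\J}_{A_t} B$ be a map of
diagrams.  Suppose that $\pi_0 \varphi$ takes each generator $\beta$ to a non-zero
element of the factor $\pi_0 B_\beta$.  Then $\holim \varphi$ is not null.
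\end{corollary}

\begin{proof}
By (c), $\varphi$ takes $u \in \dlim{n+1} \pi_0 U$ to a non-zero class.  By (b) and
(L3), the edge homomorphism of the target is injective.  Naturality of the edge
homomorphism shows that $\pi_{-n-1} \holim \varphi$ is non-zero.
\end{proof}

\section{Detecting eventually constant pro-spectra}
\label{sctn:constant}

Fix $n \geq 0$, a set $I$ of cardinality $\aleph_n$, and $\Lambda = [I]^{<\omega}$.
In this section, a \dfn{test object} is a diagram of bounded below spectra on a
directed set of cardinality at most $\aleph_n$.  A product of at most $\aleph_n$
test objects is again a test object.

\begin{proposition}
\label{prop:mono}
Let $Y$ be a diagram of bounded above spectra on $\Lambda$.  Suppose that
$T^*(X,Y) = 0$ for all test objects $X$.  Then there exist $s \in \Lambda$ and
$q \in \N$ such that $\pi_k Y \map \pi_k Y_s$ is a monomorphism of pro-groups for
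all $k \leq -q$.
\end{proposition}

\begin{proof}
Suppose not.  For each pair $(s,q)$, choose $k \leq -q$ such that
$\pi_k Y \map \pi_k Y_s$ has a non-zero kernel.  Let $X_{s,q}$ be the
$(k-1)$-connected cover of the fiber of $Y \map cY_s$.  It is a test object.  The
natural map $z: X_{s,q} \map Y$ becomes null in $Y_s$, and the image of $\pi_k z$ is
the kernel in question.  Hence there is an index $w(s,q)$ such that the composition
\[
X_{s,q} \map Y \map cP_{-q} Y_{w(s,q)}
\]
is non-zero.

Apply Proposition \ref{prop:class} to this function $w$.  For $\beta \in A$, write
$X_\beta$, $z_\beta$, and $w_\beta$ for the data attached to $(s_\beta, q_\beta)$.
Put
\[
B_\beta = F(X_\beta, P_{-q_\beta} Y_{w_\beta}),
\]
and let $b_\beta \in \pi_0 B_\beta$ be the image of $z_\beta$.  It is non-zero.

For $S \subseteq A$ and $r \in \N$, define
\[
L(S) = \holim_{v \in \Lambda} \bigoplus_{\beta \in S} F(X_\beta, Y_v), \qquad
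L_r(S) = \holim_{v \in \Lambda} \bigoplus_{\beta \in S} F(X_\beta, C_{-r-1} Y_v).
\]
These spectra are functorial in $S$.  By (P1) and (\ref{eq:product}), they are the
spectra of maps from the test object $\prod_{\beta \in S} X_\beta$ to $Y$ and to
$C_{-r-1} Y$.  Our hypothesis therefore says that
\begin{equation}
\label{eq:exhaust}
\hocolim_r L_r(S) \map L(S)
\end{equation}
is an equivalence.

We use this equivalence to construct a natural map $\rho: L(S) \map \Pi^{\J}_S B$.
Put
\[
B_{\beta,r} = F(X_\beta, P_{-q_\beta} C_{-r-1} Y_{w_\beta}).
\]
This spectrum maps to $B_\beta$, and it is contractible when $q_\beta > r$.
Project from the homotopy limit to its terms.  In the term indexed by $v$, project
to the summands with $w_\beta = v$, and pass to Postnikov sections.  This gives maps
\[
L_r(S) \map
\prod_v \bigoplus_{\substack{\beta \in S \\ w_\beta = v}} B_{\beta,r}
\xleftarrow{\ \simeq\ }
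\prod_v \bigoplus_{\substack{\beta \in S,\ q_\beta \leq r \\ w_\beta = v}} B_{\beta,r}
\map
\prod_v \bigoplus_{\substack{\beta \in S,\ q_\beta \leq r \\ w_\beta = v}} B_\beta
\]
that are natural in $S$ and $r$.  Let $\J_r$ be the ideal of sets on which
$q_\beta \leq r$ and $\beta \mapsto w_\beta$ is finite-to-one.  The natural map from
$\Pi^{\J_r}_S B$ to the last spectrum is an isomorphism on homotopy groups.  Also,
$\J_r \subseteq \J$ by Proposition \ref{prop:class}(a).  Taking the colimit over $r$
and inverting (\ref{eq:exhaust}), we obtain $\rho$.  For $S = \{ \beta \}$, it is the
evident map $F(X_\beta, Y) \map B_\beta$.

The maps $z_\beta$ define a natural map
\[
\zeta: \bigoplus_{\beta \in S} \Sph \map \bigoplus_{\beta \in S} F(X_\beta, Y)
\map L(S).
\]
Now take $S = A_t$.  By naturality in $S$, the composition
$\rho \zeta: U_t \map \Pi^{\J}_{A_t} B$ takes the generator $\beta$ to $b_\beta$.
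Corollary \ref{cor:class} shows that $\holim_t \zeta$ is not null.

On the other hand, the diagonal is cofinal in $\Lambda \times \Lambda$.  Hence the
projections $L(A_t) \map \bigoplus_{\beta \in A_t} F(X_\beta, Y_t)$ induce an
equivalence on homotopy limits over $t$.  Consider the composite map of diagrams
\[
U_t \map L(A_t) \map \bigoplus_{\beta \in A_t} F(X_\beta, Y_t).
\]
Under (\ref{eq:free}), it corresponds to the images of the maps $z_\beta$ in
$[X_\beta, cY_{s_\beta}]$.  These images are all zero.  So $\holim_t \zeta$ is null,
which is a contradiction.
\end{proof}

Homotopy pro-groups alone do not detect contractibility.  The next result takes
care of what they miss.

\begin{proposition}
\label{prop:conservative}
Let $Y$ be a diagram of bounded above spectra on $\Lambda$.  If $[X,Y]^* = 0$ for all
test objects $X$, then $Y$ is contractible.
\end{proposition}

\begin{proof}
Fix $v_0 \in \Lambda$.  We claim that there exists $v_1 \supseteq v_0$ such that every
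map from a bounded below spectrum to $Y_{v_1}$ becomes null in $Y_{v_0}$.

If not, then for each $s \in \Lambda$ there is a bounded below spectrum $X_s$ and a map
$X_s \map Y_{s \cup v_0}$ that is non-zero in $Y_{v_0}$.  Apply Proposition
\ref{prop:class} with any $w$.  Put $X_\beta = X_{s_\beta}$ and
$B_\beta = F(X_\beta, Y_{v_0})$.  By (\ref{eq:free}), the chosen maps determine the
first of the maps of diagrams
\[
U_t \map \bigoplus_{\beta \in A_t} F(X_\beta, Y_{t \cup v_0}) \map
\bigoplus_{\beta \in A_t} B_\beta \map \Pi^{\J}_{A_t} B.
\]
The composition satisfies the hypothesis of Corollary \ref{cor:class}.  However, the
pairs $(t, t \cup v_0)$ are cofinal in $\Lambda \times \Lambda$, so the second diagram
has homotopy limit
\[
\holim_t \holim_v \bigoplus_{\beta \in A_t} F(X_\beta, Y_v) \simeq
\holim_t F \Big( \prod_{\beta \in A_t} cX_\beta, Y \Big) \simeq *.
\]
This contradiction proves the claim.

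Apply the claim again to $v_1$ to obtain $v_2$.  The spectrum $Y_{v_2}$ is the
telescope of its connected covers.  So there is a cofiber sequence
\[
W \map W \map Y_{v_2} \map \Sigma W
\]
in which $W$ is a sum of bounded below spectra.  The map $Y_{v_2} \map Y_{v_1}$ is null
on $W$, so it factors through $\Sigma W$.  Every map $\Sigma W \map Y_{v_1}$ becomes
null in $Y_{v_0}$.  Thus $Y_{v_2} \map Y_{v_0}$ is null.

Since $v_0$ was arbitrary, the diagram $v \mapsto F(Y, Y_v)$ has trivial homotopy
pro-groups.  By (P1) and (L1), $F(Y,Y)$ is contractible, and hence so is $Y$.
\end{proof}

\begin{theorem}
\label{thm:constant}
Let $Y$ be a pro-spectrum of size at most $\aleph_n$.  The following are equivalent:
\begin{enumerate}[(i)]
\item
$Y$ is eventually constant.
\item
The spectral sequence converges for all levelwise bounded below $X$.
\item
The spectral sequence converges for all test objects $X$.
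\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{lem:row3} shows that (i) implies (ii), and (ii) clearly implies (iii).
Assume (iii).  We may replace $Y$ by any of its Postnikov sections, so we may assume
that $Y$ is a diagram of bounded above spectra on $\Lambda$.

Choose $s$ and $q$ as in Proposition \ref{prop:mono}.  Let $Y'_v$ be the cofiber of
$Y_{v \cup s} \map Y_s$, so that $Y \map cY_s \map Y'$ is a cofiber sequence.  For
$k \leq -q$, we have a short exact sequence of pro-groups
\[
0 \map \pi_k Y \map \pi_k Y_s \map \pi_k Y' \map 0.
\]
By Lemmas \ref{lem:quotient} and \ref{lem:row3}, $Y'$ also satisfies (iii).  So there
is an $s'$ such that $\pi_k Y' \map \pi_k Y'_{s'}$ is a monomorphism for all
sufficiently negative $k$.  For such $k$, the pro-group $\pi_k Y$ is the kernel of a
map $\pi_k Y_s \map \pi_k Y'_{s'}$ of constant pro-groups.  Therefore it is constant.

After passing to a Postnikov section, we may thus assume that all homotopy pro-groups
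of $Y$ are constant.  By (L1), the counit $c \holim Y \map Y$ is an isomorphism on
homotopy pro-groups.  Its cofiber $Y''$ is a diagram of bounded above spectra on
$\Lambda$ with trivial homotopy pro-groups, and it again satisfies (iii).  By Lemma
\ref{lem:acyclic}, $[X,Y'']^* = 0$ for all test objects $X$.  Proposition
\ref{prop:conservative} shows that $Y''$ is contractible, so $Y$ is constant.
\end{proof}

\section{Convergence of the Atiyah-Hirzebruch spectral sequence}
\label{sctn:convergence}

Two lemmas deal with the remaining entries of the table.

\begin{lemma}
\label{lem:row3-X}
If $T^*(X,cZ) = 0$ for all spectra $Z$, then $X$ is levelwise bounded below.
\end{lemma}

\begin{proof}
We may assume that each $X_s$ is cofibrant, fibrant, and bounded above.  For each $s$,
the canonical map $X \map cX_s$ vanishes in $T^0(X,cX_s)$.  So there are $t \geq s$ and
$q$ such that $X_t \map X_s \map P_q X_s$ is null.  Hence $X_t \map X_s$ factors up to
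homotopy through $C_q X_s$.  If we model $C_q X_s \map X_s$ by a fibration, then the
factorization can be made strict.  By \cite[Lem.~3.2]{I}, the middle objects of such
factorizations form a pro-spectrum isomorphic to $X$.  They are all bounded below.
\end{proof}

\begin{lemma}
\label{lem:row4}
Let $Y$ have size less than $\aleph_\omega$.  Then $T^*(cW,Y) = 0$ for all spectra $W$
if and only if $\holim Y$ is bounded below.
\end{lemma}

\begin{proof}
Put $Z = \holim Y$ and $Z_q = \holim P_q Y$, so that $T^*(cW,Y) = \colim_q [W,Z_q]^*$.
The homotopy groups of $Z_q$ vanish above degree $q$.  The fiber of $Z \map Z_q$ is
$\holim C_q Y$, which is bounded below by (L2).

If $Z$ is bounded below, then so is each $Z_q$.  Hence $Z_q \map Z_{q'}$ is null for
sufficiently negative $q'$, and the colimit vanishes.  Conversely, if $T^0(cZ,Y) = 0$,
then $Z \map Z_q$ is null for some $q$.  Then $Z$ is a retract of the fiber of this
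map, so it is bounded below.
\end{proof}

\begin{theorem}
\label{thm:main}
Consider pro-spectra of size less than $\aleph_\omega$, and fix one of the following
pairs of conditions:
\begin{enumerate}[(1)]
\item
$X$ is uniformly bounded below, and $Y$ is arbitrary.
\item
$X$ is arbitrary, and $Y$ is uniformly bounded below.
\item
$X$ is levelwise bounded below, and $Y$ is eventually constant.
\item
$X$ is eventually constant, and $\holim Y$ is bounded below.
\end{enumerate}
Then:
\begin{enumerate}[(a)]
\item
If $X$ and $Y$ satisfy their conditions, then the spectral sequence (\ref{eq:AHSS})
converges conditionally to $[X,Y]^*$.
\item
If it converges for a given $X$ and all $Y$ satisfying the condition on $Y$, then $X$
satisfies the condition on $X$.
\item
If it converges for a given $Y$ and all $X$ satisfying the condition on $X$, then $Y$
satisfies the condition on $Y$.
\end{enumerate}
No restriction on size is needed for (1) and (2), or for parts (a) and (b) of (3).
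\end{theorem}

\begin{proof}
For (1) and (2), part (a) follows from Lemma \ref{lem:quotient}.  If $T^0(X,X) = 0$,
then $X \map P_q X$ is null for some $q$, so $P_q X \simeq *$ by (P2).  This gives (b)
and (c).

For (3), the three parts are Lemma \ref{lem:row3}, Lemma \ref{lem:row3-X}, and Theorem
\ref{thm:constant}.

For (4), an eventually constant $X$ is isomorphic to a constant pro-spectrum in
$\cP/\cP^+$.  So (a) and (c) follow from Lemma \ref{lem:row4}.  To prove (b), put
$Z = \holim X$, and let $Y$ be the cofiber of $cZ \map X$.  Then $Y$ has size less than
$\aleph_\omega$, and $\holim Y \simeq *$.  By hypothesis, the composition
$X \map Y \map P_q Y$ is null for some $q$.  Its fiber $X'$ therefore has $X$ as a
retract.  The octahedral axiom gives a cofiber sequence $cZ \map X' \map C_q Y$, so
$P_{q-1} X' \simeq cP_{q-1} Z$.  Thus $P_{q-1} X$ is a retract of a constant
pro-spectrum, and it is constant.
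\end{proof}

\section{Pro-spectra of size $\aleph_\omega$}
\label{sctn:sharp}

Let $\kappa = \omega_\omega$ and $\Lambda = [\kappa]^{<\omega}$.  Let $R$ be the
commutative ring freely generated by idempotents $e_\alpha$ for $\alpha \in \kappa$.  Put
$f_\alpha = 1 - e_\alpha$, and put $e_s = \prod_{\alpha \in s} e_\alpha$ for
$s \in \Lambda$.  Let $R_k$ be the quotient of $R$ by all $e_s$ with $|s| = k+1$.  Every
$R$-module $N$ gives an inverse system $e_s N$ on $\Lambda$, whose structure maps are
inclusions.

\subsection{A vanishing theorem}

For $I \subseteq \kappa$, let $K_*(I)$ be the tensor algebra over $R$ of the module
$\bigoplus_{\alpha \in I} R f_\alpha$.  Write $[\alpha]$ for the generator of the summand
indexed by $\alpha$, placed in degree $1$.  For $\tau \in I^a$, write $[\tau]$ and $f_\tau$
for the corresponding products of the elements $[\alpha]$ and $f_\alpha$.  Thus $K_a(I)$
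is the sum of the modules $R[\tau] \cong Rf_\tau$.  Give $K_*(I)$ the differential that is
the graded derivation with $\partial [\alpha] = f_\alpha$.

For a finite subset $s = \{ \alpha_0 < \cdots < \alpha_k \}$ of $I$, put
\[
v_s = \sum_{i=0}^k e_{\alpha_0} \cdots e_{\alpha_{i-1}} [\alpha_i].
\]
Then $\partial v_s = 1 - e_s$, so
\begin{equation}
\label{eq:cone}
\partial (v_s x) + v_s \, \partial x = (1 - e_s) x.
\end{equation}
In particular, $K_*(I) \otimes_R R_k$ is acyclic when $I$ is infinite.  Write $K^*(I;N)$
for the complex $\Hom_R(K_*(I), N)$.

\begin{lemma}
\label{lem:Cech}
For every $R$-module $N$, the cohomology of $K^*(\kappa;N)$ is $\dlim{*} e_s N$.
\end{lemma}

\begin{proof}
For finite $s$, the zeroth cohomology of $K^*(s;N)$ is $e_s N$.  The element $1 - e_s$ acts
as the identity in positive degrees, and it acts as zero on cohomology by
(\ref{eq:cone}).  So the systems $s \mapsto K^a(s;N)$ form a resolution of $e_s N$.

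The system $K^a(s;N)$ is a product, over $\tau \in \kappa^a$, of systems that equal
$f_\tau N$ when $s$ contains the entries of $\tau$ and are zero otherwise.  Each factor is
constant on a cofinal subset.  Hence $K^a(s;N)$ has limit $K^a(\kappa;N)$, and its higher
derived limits vanish.
\end{proof}

\begin{proposition}
\label{prop:vanishing}
Let $N = \bigoplus_{k \geq 0} N_k$, where $N_k$ is an $R_k$-module.  Then
$\dlim{a} e_s N = 0$ for all $a \geq 0$.
\end{proposition}

\begin{proof}
The complex $K^*(\kappa;N)$ is the limit of the tower of surjections formed by the
complexes $K^*(\omega_r;N)$.  By Lemma \ref{lem:Cech} and the Milnor exact sequence, it
suffices to show that the restriction
\[
H^m K^*(\omega_{r+m};N) \map H^m K^*(\omega_r;N)
\]
is zero for all $r$ and $m$.  Put $I_j = \omega_{r+j}$, and let $z = (z_k)$ be an
$m$-cocycle on $I_m$.  Choose a function $\theta_m: I_m^m \map \N$ such that
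$z_k[\tau] = 0$ for $k > \theta_m(\tau)$.

By downward induction on $j < m$, we choose functions $\theta_j: I_j^j \map \N$ with the
following property.
\begin{enumerate}
\item[($*$)]
For each finite subset $\Gamma$ of $I_j^j$, there are infinitely many $\alpha \in I_{j+1}$
such that $\theta_{j+1}(\alpha, \tau) = \theta_j(\tau)$ for all $\tau \in \Gamma$.
\end{enumerate}
To do so, consider the finite partial functions from $I_j^j$ to $\N$.  There are at most
$\aleph_{r+j}$ of them.  Whenever one of them is extended by $\theta_{j+1}(\alpha, -)$ for
only finitely many $\alpha \in I_{j+1}$, discard those $\alpha$.  At most $\aleph_{r+j}$
elements are discarded, so some $\alpha^*$ remains.  Put
$\theta_j(\tau) = \theta_{j+1}(\alpha^*, \tau)$.

For a sequence $\sigma$ in $I_0$ of length less than $m$, let $\theta(\sigma)$ be the
maximum of $\theta_{|\sigma'|}(\sigma')$ over all subsequences $\sigma'$ of $\sigma$,
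including $\sigma$ itself and the empty sequence.

Fix $k$.  By induction on $a < m$, we construct $R_k$-linear maps
\[
h: K_a(I_0) \otimes_R R_k \map K_{a+1}(I_{a+1}) \otimes_R R_k
\]
such that $\partial h + h \partial$ is the inclusion and $h[\sigma]$ is a combination of
generators $[\tau]$ with $\theta_{a+1}(\tau) \leq \theta(\sigma)$.  We take $h = 0$ in
degree $-1$.  Let $\sigma \in I_0^a$.  By induction,
\[
x = [\sigma] - h \partial [\sigma]
\]
is a cycle, and it is a finite combination of generators $[\tau]$ with $\tau \in I_a^a$ and
$\theta_a(\tau) \leq \theta(\sigma)$.  By ($*$), there is a subset $s$ of $I_{a+1}$ with
$k+1$ elements such that $\theta_{a+1}(\alpha, \tau) = \theta_a(\tau)$ for all
$\alpha \in s$ and all of these $\tau$.  Put $h[\sigma] = v_s x$.  This is well-defined
because $f_\sigma x = x$, and it satisfies the required bound.  Since $e_s = 0$ in $R_k$,
equation (\ref{eq:cone}) gives $\partial h[\sigma] = x$.

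Let $b_k = z_k h$, an $(m-1)$-cochain on $I_0$ with values in $N_k$.  For
$\sigma \in I_0^m$, the element $[\sigma] - h \partial [\sigma]$ is a cycle in the acyclic
complex $K_*(I_m) \otimes_R R_k$, so $z_k$ vanishes on it.  Thus $z_k = b_k \partial$ on
$I_0$.

Finally, $b_k[\sigma] = 0$ for $k > \theta(\sigma)$, and $\theta$ does not depend on $k$.
So $b = (b_k)$ takes values in the direct sum $N$, and the restriction of $z$ to $I_0$ is
its coboundary.
\end{proof}

\subsection{The counterexamples}

\begin{theorem}
\label{thm:sharp}
Rows (3) and (4) of Theorem \ref{thm:main} both fail for pro-spectra of size
$\aleph_\omega$.  More precisely:
\begin{enumerate}[(i)]
\item
There is a pro-spectrum $Y$ of size $\aleph_\omega$ that is not eventually constant, such
that the spectral sequence converges for every levelwise bounded below $X$, of any size.
\item
There are a pro-spectrum $Y$ of size $\aleph_\omega$ with $\holim Y \simeq *$ and a spectrum
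$W$ such that the spectral sequence does not converge for $X = cW$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $M_k$ be the free abelian group on the $k$-element subsets of $\kappa$.  Let
$e_\alpha$ act as the projection onto the span of the subsets that contain $\alpha$.  Then
$M_k$ is an $R_k$-module, and $e_s M_k$ is non-zero exactly when $|s| \leq k$.  Define a
diagram on $\Lambda$ by
\[
Y_s = \prod_{k \geq 0} \Sigma^{-k} H(e_s M_k).
\]
All homotopy pro-groups of $Y$ are trivial.  So if $P_q Y$ were constant, then it would be
contractible.  But for every $s$, the map $P_q Y_s \map P_q Y_\emptyset$ is non-zero on
$\pi_{-k}$ for large $k$.  By (P1), the canonical map $P_q Y \map cP_q Y_\emptyset$ is
non-zero.  Therefore $Y$ is not eventually constant.

Let $X$ be a diagram of bounded below spectra.  Each $X_t$ has no cohomology in
sufficiently negative degrees, so
\[
\pi_i F(X,Y_s) = \colim_t \prod_k H^{-k-i}(X_t; e_s M_k)
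= e_s \bigoplus_k H^{-k-i}(X; M_k).
\]
Since $H^{-k-i}(X;M_k)$ is an $R_k$-module, Proposition \ref{prop:vanishing} shows that
all derived limits of this system vanish.  By (P1) and (L1), $[X,Y]^* = 0$.  Lemma
\ref{lem:acyclic} now gives $T^*(X,Y) = 0$.

For (ii), Proposition \ref{prop:class} provides for each $m$ an inverse system $V^m$ of
abelian groups, on a directed set of cardinality $\aleph_m$, with $\dlim{m+1} V^m \neq 0$.
Put $Z_m = \holim HV^m$, so that $\pi_{-m-1} Z_m \neq 0$.  Let $Y^m$ be the cofiber of
$cZ_m \map HV^m$.  Then $\holim Y^m \simeq *$, and the boundary map $Y^m \map c\Sigma Z_m$
induces a levelwise equivalence on $P_q$ for all $q < 0$.

Put $Y = \prod_m Y^m$ and $W = \prod_m \Sigma Z_m$, where the first product is formed in
pro-spectra and the second in spectra.  Then $Y$ has size $\aleph_\omega$, and
$\holim Y \simeq *$.  For $q < 0$, we have compatible equivalences
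$\holim P_q Y \simeq P_q W$.  Hence
\[
T^0(cW,Y) = \colim_{q \map -\infty} [W, P_q W].
\]
The canonical maps $W \map P_q W$ define a non-zero element of this group because $W$ is
not bounded below.
\end{proof}

\end{document}
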